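\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\whPhi}{\widehat{\Phi}}

\begin{document}

\title{Monotone fronts in convex FPU-type chains by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herrmann and Rademacher on heteroclinic travelling waves, or fronts, in FPU-type chains with convex potential: every front corresponds to an energy conserving shock of the p-system, and every supersonic shock of this kind that obeys an area condition is realised by a monotone front. We obtain the front by iterating its fixed point equation, starting from the discontinuous shock profile. Two convexity inequalities control the iterates, and no minimisation problem has to be solved. The argument needs only a continuously differentiable potential and covers sonic shocks too. We also recover the action minimising fronts and show that the recentred iterates converge uniformly.
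\end{abstract}

\noindent Keywords: \emph{Fermi-Pasta-Ulam chain}, \emph{fronts}, \emph{conservative shocks}, \emph{fixed point iteration}

\medskip\noindent
MSC (2020): 37K60, 45G10, 47J26, 74J30

\section{Introduction}

An FPU-type chain, named after \cite{FPU55}, is an infinite row of unit masses, each of which interacts with its two neighbours through a potential $\Phi$. The positions $x_\alpha(t)$ obey
\begin{equation}\label{e:FPU}
\ddot x_\alpha=\Phi'(x_{\alpha+1}-x_\alpha)-\Phi'(x_\alpha-x_{\alpha-1}),\qquad \alpha\in\Z.
\end{equation}
A \emph{front} is a travelling wave in which the atomic distances and velocities pass from one constant state to another. On large scales it looks like a shock of the p-system, the formal continuum limit of \eqref{e:FPU}, and the basic question is which shocks arise in this way.

Iooss \cite{Ioo00} found fronts of small amplitude near convex-concave turning points of $\Phi'$. Fronts of arbitrary amplitude were constructed for convex $\Phi$ by Herrmann and Rademacher \cite{HR10}. After a normalisation they reduced the problem to
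\begin{equation}\label{e:fix}
W=\calT[W]:=\calA\Phi'(\calA W),\qquad W(\pm\infty)=\pm1,
\end{equation}
where $\calA$ averages over intervals of unit length, and they minimised an action among monotone profiles. This requires showing that the action is well defined and differentiable on an affine $\mathsf{L}^2$-space, that its gradient flow preserves monotonicity, and that it is coercive and weakly lower semicontinuous on pinned profiles. Herrmann \cite{Her11} extended the method to non-convex potentials by adding an analysis of transition layers.

Equations like \eqref{e:fix} also occur in other fields. For neural networks, Ermentrout and McLeod \cite{EM93} constructed bistable fronts by continuation. For nonlocal phase transitions, Alberti and Bellettini \cite{AB98} obtained optimal profiles by rearrangement and minimisation, see also \cite{Alb00}. In coding theory, Kudekar, Richardson and Urbanke \cite{KRU15} developed an existence theory for spatially coupled recursions, which include \eqref{e:fix} after an affine change of variables. El-Khatib, Macris, Richardson and Urbanke \cite{EMRU19} treated these recursions by the direct method and displacement convexity.

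\medskip
The purpose of this paper is an elementary proof of the following result, whose terms are defined in \S\ref{s:set}.

\begin{theorem}\label{t:main}
Let $\Phi:\R\to\R$ be convex and continuously differentiable.
\begin{enumerate}
\item The speed and the asymptotic states of any front form a conservative shock of the p-system.
\item If a conservative shock satisfies the area condition \eqref{e:area}, then the chain has a monotone front with the same speed and the same asymptotic states.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{HR10}, where $\Phi$ is smooth and the shock in the second part is also assumed to be supersonic. Dropping that assumption adds the borderline case of sonic shocks, which is also within the scope of \cite{KRU15}. Our contribution is the proof of the second part, which has three steps.
\begin{enumerate}
\item We iterate $\calT$, starting from the sign function. Each iterate is monotone and equals $\pm1$ outside a bounded interval, so its action is the integral of a bounded function with bounded support.
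\item The action is nonnegative by Jensen's inequality, and by the tangent inequality for $\Phi$ each step lowers it by at least $\half\int(W-\calT[W])^2$. Hence this residual tends to zero.
\item The recentred iterates have a limit point by the Arzel\`a--Ascoli theorem. It is a fixed point of $\calT$, and the area condition forces its asymptotic values to be $\pm1$.
\end{enumerate}
We never compare the limit with other profiles, and never need its action. This is why coercivity, semicontinuity of the action, gradient flows and rearrangements all disappear from the proof.

The ingredients have precedents. The reduction to \eqref{e:fix} and the action come from \cite{HR10}, where the iteration is used for numerical computations, and the normalisation $\Phi(\pm1)=\half$ comes from \cite{Her11}. The decrease of the action is the descent property of the concave-convex procedure \cite{YR03}. It has counterparts for wave trains and solitons \cite{FV99,Her10} and for coupled recursions \cite{YJNP14,EMRU19}. The closest work is \cite{EMRU19}, which uses Jensen's inequality, Fatou's lemma and profiles with constant tails in the course of a minimisation argument. What we add is the observation that the two inequalities, applied along a single orbit of $\calT$, already produce the front.

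In \S\ref{s:set} we prove the first part of Theorem~\ref{t:main} and reduce the second to \eqref{e:fix}, following \cite{HR10}. We solve \eqref{e:fix} in \S\ref{s:main}. The final \S\ref{s:further} is not needed for Theorem~\ref{t:main}; it concerns action minimising fronts and the convergence of the whole iteration.

\section{Fronts, shocks and the fixed point equation}\label{s:set}

We write the distances and velocities of a travelling wave with speed $\sigma$ as $x_{\alpha+1}-x_\alpha=R(\ph)$ and $\dot x_\alpha=V(\ph)$, where $\ph=\alpha-\sigma t$. Then \eqref{e:FPU} becomes
\begin{equation}\label{e:tw}
\begin{aligned}
\sigma R'(\ph)+V(\ph+1)-V(\ph)&=0,\\
\sigma V'(\ph)+\Phi'(R(\ph))-\Phi'(R(\ph-1))&=0.
\end{aligned}
\end{equation}
A \emph{front} is a $\mathsf{C}^1$-solution $(R,V)$ that converges to two distinct states $(r_\pm,v_\pm)$ as $\ph\to\pm\infty$. It is \emph{monotone} if both $R$ and $V$ are. For a function $\psi$ of the state with values $\psi_\pm$ at $(r_\pm,v_\pm)$ we put $\jump{\psi}=\psi_+-\psi_-$ and $\mean{\psi}=\half(\psi_++\psi_-)$.

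\subsection{Conservative shocks and the area condition}

Two distinct states and a speed $\sigma$ form a \emph{conservative shock} of the p-system $\partial_t r=\partial_\alpha v$, $\partial_t v=\partial_\alpha\Phi'(r)$ if they satisfy the jump conditions for mass, momentum and energy,
\begin{equation}\label{e:jump}
\sigma\jump{r}+\jump{v}=0,\quad
\sigma\jump{v}+\jump{\Phi'}=0,\quad
\sigma\jump{\half v^2+\Phi}+\jump{v\Phi'}=0.
\end{equation}
The next lemma is the first part of Theorem~\ref{t:main}.

\begin{lemma}\label{l:jump}
Every front satisfies \eqref{e:jump}.
\end{lemma}

\begin{proof}
Let $P=\Phi'(R(\cdot-1))$. By \eqref{e:tw}, the identity $\sigma D'(\ph)+F(\ph+1)-F(\ph)=0$ holds when $(D,F)$ is any of the pairs $(R,V)$, $(V,P)$ and $(\half V^2+\Phi(R),\,VP)$. So $\sigma D(\ph)+\int_\ph^{\ph+1}F$ is constant, and we compare its limits as $\ph\to\pm\infty$.
\end{proof}

A conservative shock has $r_-\neq r_+$ by \eqref{e:jump}$_1$. It satisfies the \emph{area condition} if
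\begin{equation}\label{e:area}
G(r):=\int_{r_-}^{r}\Big(\Phi'(r_-)+\sigma^2(s-r_-)-\Phi'(s)\Big)\dd s>0
\end{equation}
for all $r$ strictly between $r_-$ and $r_+$. This implies $\sigma\neq0$, since for $\sigma=0$ convexity would give $G\leq0$. The first two jump conditions yield $\jump{\Phi'}=\sigma^2\jump{r}$, so $G$ is the signed area between the graph of $\Phi'$ and its secant. By the rule $\jump{ab}=\mean{a}\jump{b}+\jump{a}\mean{b}$, the third then reduces to $\jump{\Phi}=\mean{\Phi'}\jump{r}$. These two identities give
\begin{equation}\label{e:G}
G(r_\pm)=G'(r_\pm)=0.
\end{equation}
If $\Phi$ is twice differentiable, then \eqref{e:area} and \eqref{e:G} imply $\sigma^2\geq\Phi''(r_\pm)$. The shock is called \emph{supersonic} if both inequalities are strict, and \emph{sonic} if one is an equality.

\subsection{Normalisation}

Fix a conservative shock that satisfies \eqref{e:area}. With $h=\half\jump{r}$ we define
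\[
\whPhi(w)=\half w^2-\frac{G(\mean{r}+hw)}{\sigma^2h^2},
\quad\text{so that}\quad
\whPhi'(w)=\frac{\Phi'(\mean{r}+hw)-\Phi'(r_-)}{\sigma^2h}-1.
\]
For either sign of $h$ the function $\whPhi'$ is nondecreasing. Moreover, \eqref{e:G} gives $\whPhi(\pm1)=\half$ and $\whPhi'(\pm1)=\pm1$, while \eqref{e:area} says that $\whPhi(w)<\half w^2$ for $|w|<1$. The averaging operator is
\[
(\calA U)(\ph)=\int_{\ph-1/2}^{\ph+1/2}U(s)\dd s,
\quad\text{with}\quad
(\calA U)'=U(\cdot+\half)-U(\cdot-\half)\quad\text{a.e.}
\]

\begin{lemma}\label{l:norm}
Let $W$ be a nondecreasing solution of $W=\calA\whPhi'(\calA W)$ with $W(\pm\infty)=\pm1$. Then
\[
R(\ph)=\mean{r}+h\,(\calA W)(\ph+\half),\qquad V(\ph)=\mean{v}-\sigma h\,W(\ph)
\]
is a monotone front with speed $\sigma$ and asymptotic states $(r_\pm,v_\pm)$.
\end{lemma}

\begin{proof}
Since $\calA W$ is continuous, $W$ is $\mathsf{C}^1$. Hence $R$ and $V$ are $\mathsf{C}^1$ and monotone, and their limits are $r_\pm$ and $v_\pm$ because $\jump{v}=-2\sigma h$. We have $R'(\ph)=h\,(W(\ph+1)-W(\ph))$, which is \eqref{e:tw}$_1$. Differentiating the equation for $W$ gives $\sigma^2h\,W'(\ph)=\Phi'(R(\ph))-\Phi'(R(\ph-1))$, which is \eqref{e:tw}$_2$.
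\end{proof}

As $\calA$ gains one derivative, the front is of class $\mathsf{C}^k$ whenever $\Phi$ is.

\section{Proof of the existence theorem}\label{s:main}

From now on we write $\Phi$ for $\whPhi$ and use only the following properties.

\begin{assumption}\label{a:main}
The function $\Phi\in\mathsf{C}^1([-1,1])$ satisfies
\begin{enumerate}
\item[(C)] convexity: $\Phi'$ is nondecreasing,
\item[(N)] normalisation: $\Phi(\pm1)=\half$ and $\Phi'(\pm1)=\pm1$,
\item[(A)] area condition: $g(w):=\half w^2-\Phi(w)>0$ for $-1<w<1$.
\end{enumerate}
\end{assumption}

\subsection{Two inequalities for the action}

Let $\calC$ be the set of nondecreasing functions $W:\R\to[-1,1]$ that agree with the sign function outside some bounded interval. Both $W\mapsto\calA W$ and $W\mapsto\Phi'(W)$ map $\calC$ into itself, and hence so does $\calT$. For $W\in\calC$ we define the \emph{action}
\[
\calL(W)=\int\Big(\half W^2-\Phi(\calA W)\Big),
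\]
where integrals without limits are taken over $\R$. By (N) the integrand has bounded support, so $\calL$ is finite, and it is clearly invariant under shifts of $W$. If $F$ and $U$ are bounded and measurable and $U$ has bounded support, then Fubini's theorem gives
\begin{equation}\label{e:sym}
\int F\,\calA U=\int U\,\calA F,\qquad\text{in particular}\qquad\int\calA U=\int U.
\end{equation}

\begin{lemma}\label{l:key}
For every $W\in\calC$ we have
\[
\calL(W)\geq\int g(W)\geq0
\qquad\text{and}\qquad
\calL(W)-\calL(\calT[W])\geq\half\int\big(W-\calT[W]\big)^2.
\]
\end{lemma}

\begin{proof}
Jensen's inequality $\Phi(\calA W)\leq\calA\Phi(W)$, together with \eqref{e:sym} for $U=\Phi(W)-\half$, gives
\[
\int\big(\Phi(\calA W)-\half\big)\leq\int\big(\Phi(W)-\half\big).
\]
Subtracting both sides from $\int(\half W^2-\half)$ proves the first claim. Now put $Z=\calT[W]$. Since $\Phi$ lies above its tangents, \eqref{e:sym} for $U=Z-W$ gives
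\[
\int\big(\Phi(\calA Z)-\Phi(\calA W)\big)\geq\int\Phi'(\calA W)\,\calA(Z-W)=\int Z\,(Z-W).
\]
Therefore $\calL(W)-\calL(Z)\geq\int\big(\half W^2-\half Z^2+Z(Z-W)\big)=\half\int(W-Z)^2$.
\end{proof}

\subsection{Construction of the front}

\begin{theorem}\label{t:exist}
Problem \eqref{e:fix} has a nondecreasing solution.
\end{theorem}

\begin{proof}
Define a sequence in $\calC$ by
\begin{equation}\label{e:iter}
W_0=\sgn,\qquad W_{n+1}=\calT[W_n](\cdot+s_n),
\end{equation}
where $s_n$ is the smallest zero of the continuous function $\calT[W_n]$. By Lemma~\ref{l:key} the numbers $\calL(W_n)$ are nonincreasing and nonnegative, so their successive differences tend to zero. The same lemma then gives
\begin{equation}\label{e:bounds}
\int\big(W_n-\calT[W_n]\big)^2\to0
\qquad\text{and}\qquad
\sup_n\int g(W_n)<\infty.
\end{equation}

For $n\geq1$ the function $W_n$ vanishes at $0$ and, being the average of a function bounded by $1$, has Lipschitz constant at most $2$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous nondecreasing function $W:\R\to[-1,1]$ with $W(0)=0$. Along this subsequence $\calT[W_n]\to\calT[W]$ pointwise, by dominated convergence. Fatou's lemma and \eqref{e:bounds} now yield
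\[
W=\calT[W]\qquad\text{and}\qquad\int g(W)<\infty.
\]
The limits $W(-\infty)\leq0\leq W(+\infty)$ exist by monotonicity, and they are zeros of $g$ because the last integral is finite. By (A) they equal $-1$ and $+1$.
\end{proof}

In view of Lemma~\ref{l:norm}, this completes the proof of Theorem~\ref{t:main}.

\section{Further properties and computation of fronts}\label{s:further}

\subsection{Action minimising fronts}

The fronts in \cite{HR10} minimise the action. Such fronts can also be obtained from Lemma~\ref{l:key}. Let $\overline{\calC}$ consist of all nondecreasing functions with $W(\pm\infty)=\pm1$. As in \cite{EMRU19}, we extend the action to $\overline{\calC}$ by means of a nonnegative density,
\[
\calL(W)=\int\ell(W)\in[0,\infty],\qquad
\ell(W):=\half\calA(W^2)-\Phi(\calA W)\geq\calA g(W)\geq0.
\]
Since $W^2\to1$ at $\pm\infty$, we have $\int_{-k}^k(\calA(W^2)-W^2)\to0$ as $k\to\infty$. Thus $\calL(W)=\lim_{k}\int_{-k}^k(\half W^2-\Phi(\calA W))$. This agrees with our earlier definition, and with that of \cite{HR10} up to the additive constant $\calL(\sgn)$.

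\begin{proposition}
The minimum of $\calL$ on $\overline{\calC}$ is attained at a solution $W$ of \eqref{e:fix}. If $\Phi\in\mathsf{C}^2$ and $\Phi''(\pm1)<1$, then also $W-\sgn\in\mathsf{L}^2$.
\end{proposition}

\begin{proof}
For $U\in\overline{\calC}$ let $U^k\in\calC$ equal $U$ on $[-k,k]$ and $\sgn$ elsewhere. The density $\ell(U^k)$ equals $\ell(U)$ for $|\ph|\leq k-\half$ and vanishes for $|\ph|\geq k+\half$. Its supremum over the two remaining unit intervals tends to zero. Hence $\calL(U^k)\to\calL(U)$, and $\calL$ has the same infimum $m$ on $\calC$ and on $\overline{\calC}$.

Choose $U_n\in\calC$ with $\calL(U_n)\to m$, and let $W_n$ be a shift of $\calT[U_n]$ that vanishes at $0$. Lemma~\ref{l:key} gives $m\leq\calL(\calT[W_n])\leq\calL(W_n)\leq\calL(U_n)$, and then \eqref{e:bounds}. As in the proof of Theorem~\ref{t:exist}, a subsequence converges locally uniformly to a solution $W\in\overline{\calC}$ with $W(0)=0$ and $\int g(W)<\infty$. Fatou's lemma applied to $\ell(W_n)$ shows that $\calL(W)\leq m$. Under the additional hypothesis we have $g(w)\geq c\,(1-|w|)^2$ for some $c>0$, and the last claim follows from $1-|W|=|W-\sgn|$ a.e.
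\end{proof}

\subsection{Convergence of the iteration}

Up to shifts, \eqref{e:iter} is the scheme behind the first numerical example in \cite{HR10}, where its convergence is observed but not proved. We show that, when posed on the whole line, it converges without passing to a subsequence. The idea that a profile started from a step can only become flatter goes back to Kolmogorov, Petrovsky and Piskunov \cite{KPP37}. The property of $\calA$ used below is a simple case of the variation diminishing property of log-concave kernels \cite{Kar68}.

We call a function $D$ \emph{upcrossing} if there are no $a<b$ with $D(a)>0>D(b)$. For $U,W\in\calC$ we say that $U$ is \emph{steeper} than $W$ if $U-W(\cdot+s)$ is upcrossing for every $s\in\R$. Shifting $U$ or $W$ does not affect this relation.

\begin{lemma}\label{l:steep}
If $U$ is steeper than $W$, then $\calT[U]$ is steeper than $\calT[W]$.
\end{lemma}

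\begin{proof}
Applying the nondecreasing function $\Phi'$ to two profiles never reverses the sign of their difference, and $\calA$ is linear and commutes with shifts. So it suffices to show that $\calA D$ is upcrossing whenever $D$ is. There is $c\in[-\infty,\infty]$ with $D\leq0$ to the left of $c$ and $D\geq0$ to the right, and the claim is trivial if $c$ is infinite. Otherwise $\calA D\leq0$ for $\ph\leq c-\half$ and $\calA D\geq0$ for $\ph\geq c+\half$. In between, $\calA D$ is nondecreasing because $D(\ph+\half)\geq0\geq D(\ph-\half)$.
\end{proof}

\begin{proposition}
The sequence \eqref{e:iter} satisfies $|W_{n+1}|\leq|W_n|$ and converges uniformly on $\R$ to a solution of \eqref{e:fix}.
\end{proposition}

\begin{proof}
The sign function is steeper than $W_1$, so Lemma~\ref{l:steep} shows inductively that $W_n$ is steeper than $W_{n+1}$. By the choice of the shifts, every $W_n$ is negative on $(-\infty,0)$ and vanishes at $0$. Let $\eps>0$. The function $W_n-W_{n+1}(\cdot-\eps)$ is positive at $0$, hence nonnegative on $(0,\infty)$. The function $W_n-W_{n+1}(\cdot+\eps)$ is negative at $-\eps$, hence nonpositive on $(-\infty,-\eps)$. Letting $\eps\to0$ gives $|W_{n+1}|\leq|W_n|$.

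The whole sequence therefore converges pointwise, and its limit is the solution $W$ from Theorem~\ref{t:exist}. The convergence is uniform on bounded sets by the Lipschitz bound. It is uniform on $\R$ because $|W_n-W|\leq1-|W|$, which tends to zero at $\pm\infty$.
\end{proof}

\end{document}
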